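# Leading-Twist Effective Hamiltonian at Three Loops: $O(N)$ model in $d=4-\epsilon$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the Hamiltonian for the leading-twist charged operators of the $O(N)$ model through $O(\epsilon^3)$, for every charge $Q$ and spin $J$. This spectrum was previously known through $O(\epsilon^2)$. The three-loop term is a sum of twelve explicit two-, three- and four-body kernels. On states with no one-loop anomalous dimension, which are almost all states at large spin, it reduces to the pairwise double-twist Hamiltonian plus a single three-body force. We give the $J=2,3$ dimensions for all $Q$ and resolve the two-loop degeneracy between the $Q=3$ states with $J=6$ and $J=8$.

## I. Introduction

At large spin, the operators of a Conformal Field Theory (CFT) organize into weakly interacting particles [1]. With two particles, conformal symmetry leaves one energy for each spin. With more particles the number of primaries grows with the spin, and one needs a Hamiltonian. A basic question is how much of that Hamiltonian is fixed by two-particle data.

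Fardelli, Fitzpatrick and Li [2] studied this question in the $O(2)$ model. They built a holographic Hamiltonian through $O(\epsilon^2)$ and matched it to Kehrein's two-loop mixing matrix [3]. As far as we know, higher orders have been reached only in special sectors:

- Twist two is known at four loops, and at five in the Ising model [4]. Braun and Manashov obtained the three-loop two-body kernel [5].
- Spin zero is known for all charges at five loops and beyond [6].
- Operators with $Q\le4$ and $J\le2$ are known at five loops [7].
- Large charge can be treated semiclassically [8].

Pairwise Hamiltonians have also been studied at order $1/N$ and in AdS [9].

In this paper we obtain the next order for all $Q$, $J$ and $N\ge2$. We write
$$\Delta=Q\Delta_\Phi+J+\gamma,\qquad H=H_2+H_3+H_4, \tag{1.1}$$
where $\gamma$ is an eigenvalue of $H$ and $H_k$ acts on $k$ particles. Our main result is Eq. (3.2) with the kernels of Table I. Its eight three- and four-body kernels are new. We compute them directly in the field theory, using the electrical interpretation of Schwinger parameters [10] and infrared rearrangement [11].

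For generic large-spin states the answer simplifies to Eq. (5.5). Two-particle data then account for everything except one triangle interaction.

## II. CFT Input

The interaction is $2\pi^2u(\phi^2)^2$, with vertex tensor $\lambda_{abcd}=\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}$. In minimal subtraction [12],
$$\begin{aligned}
\beta&=-\epsilon u+(N+8)u^2-3(3N+14)u^3+\Big[\tfrac{33N^2+922N+2960}{8}+12(5N+22)\zeta_3\Big]u^4+\dots,\\
\Delta_\Phi&=1-\tfrac\epsilon2+\tfrac{N+2}{4}u^2-\tfrac{(N+2)(N+8)}{16}u^3+\dots
\end{aligned}$$
Dimensions are evaluated at the zero of $\beta$. For $N=2$ it is
$$u_*=\frac{\epsilon}{10}+\frac{3\epsilon^2}{50}+\frac{103-384\zeta_3}{10^4}\epsilon^3+O(\epsilon^4). \tag{2.1}$$

Let $\Phi=t\cdot\phi$ with $t^2=0$, and let $n$ be a null direction. The leading-twist operators are the Taylor coefficients of $\Phi(z_1n)\cdots\Phi(z_Qn)$. They close under renormalization, since charge $Q$ requires $Q$ fields and spin $J$ requires $J$ derivatives.

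As in [5], $H$ acts on symmetric polynomials $f(z_1,\dots,z_Q)$. Translation-invariant polynomials are dual to operators modulo total derivatives. The spin-$J$ primary spectrum is therefore the spectrum of $H$ on translation-invariant polynomials of degree $J$.

We use the notation
$$\eta=\epsilon/2,\qquad \bar x=1-x,\qquad [a,b]_x=\bar xa+xb,\qquad \mathcal D_k(s)=[\ln^k s/s]_+ .$$

## III. Hamiltonian at $O(\epsilon)$ and $O(\epsilon^2)$

We evaluate one-particle irreducible diagrams in the background $\phi=\bar t\,\Phi(\bar n\cdot x)$, where $\bar t^2=\bar n^2=0$ and $t\cdot\bar t=n\cdot\bar n=1$. Charge conservation forces a diagram attached to $k$ of the points $z_i$ to have $k$ external legs. If it has $L$ interaction vertices, it has $2L$ lines. Merging the points $z_i$ into one *root* gives an $L$-loop graph $G$.

Write each propagator as $\int dr\,(4\pi r)^{-d/2}e^{-x^2/4r}$. The vertex integrals are then Gaussian and centered at points $w_vn$. Here $w_v$ is the potential of vertex $v$ in a network with resistances $r_e$ and boundary potentials $z_i$. The exponent vanishes at the center because $n^2=0$, and fluctuations do not affect the background because $\bar n^2=0$. The diagram becomes
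$$I_Gf=\int\prod_e dr_e\;U_G(r)^{-d/2}f(w), \tag{3.1}$$
where $U_G$ is the first Symanzik polynomial and $f$ has one argument $w_v$ for each external leg at $v$.

Since $f(w)$ is bounded and invariant under rescaling the $r_e$, power counting is the same as without derivatives. The usual relation between simple poles and anomalous dimensions gives
$$\boxed{H=\sum_Gu^Lc_G\sum_{(i_1,\dots,i_k)}h_G^{\,i_1\dots i_k},\qquad h_G=(-1)^{L+1}\,2L\,\operatorname*{Res}_{\eta=0}R'I_G .} \tag{3.2}$$
The inner sum runs over ordered tuples of distinct particles, and $R'$ subtracts subdivergences. The coefficient $c_G$ is the flavor contraction, including $\frac12$ for each vertex with two external legs, divided by the number of automorphisms of the rooted graph. If $G$ has a cut vertex, its counterterm factorizes and has no simple pole.

To evaluate (3.1), say that a two-terminal network has *index* $a$ if its measure is $R^{a-1}dR$ times a scale-invariant measure, with $R$ its effective resistance. A change of variables gives three rules.

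1. Networks in series have index $\sum a_j$. Their resistance fractions have weight $\prod s_j^{a_j-1}$.
2. For $n$ networks in parallel, $U$ acquires the factor $\prod R_j\sum R_j^{-1}$. The index is $\sum a_j-(n-1)d/2$, and the conductance fractions have weight $\prod y_j^{d/2-a_j-1}$.
3. Joining the two terminals lowers the index by $d/2$.

The whole graph has index $L\eta$. We use the infrared cutoff $R<1$, which gives a factor $1/(L\eta)$. The poles of $R'I_G$ do not depend on this choice, provided the contracted graphs inherit the same cutoff [11].

A double line in a series chain contributes
$$b(s,v)=s^{\eta-1}(v\bar v)^{-\eta}=\frac{\delta(s)}\eta+p(s,v)+\eta\,q(s,v)+\dots,$$
$$p=\mathcal D_0+\ell\,\delta,\qquad q=\mathcal D_1+\ell\,\mathcal D_0+\tfrac12\ell^2\delta,\qquad \ell=-\ln v\bar v. \tag{3.3}$$
Its counterterm is $-\delta(s)/\eta$. If its lines end at $z_1$ and $z_2$, it acts as a single source at $m=[z_1,z_2]_v$.

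For a chain running from potential $a$ to potential $a'$, written $a\to a'$, the junctions sit at $w_j=[a,a']_{s_1+\dots+s_j}$. Each kernel has the form $h_Gf=\int(\text{weight})\,f(\text{arguments})$. The $s_j$ are integrated over $\sum s_j=1$, with one more segment than the highest junction used. The $y_j$ are integrated over $\sum y_j=1$, and all other variables over $[0,1]$.

At one loop $R'I=1/\eta$, and at two loops $R'I=b/2\eta-\delta/\eta^2$. Hence:

| $L$ | $k$ | $c_G$ | weight | chain | arguments |
|---|---|---|---|---|---|
| 1 | 2 | $1/2$ | $2$ | $z_1\to z_2$ | $w_1,w_1$ |
| 2 | 2 | $(N+6)/4$ | $-2p(s_2,v)$ | $z_1\to z_2$ | $w_1,w_2$ |
| 2 | 3 | $1$ | $-2p(s_1,v)$ | $m\to z_3$ | $w_1,w_2,w_2$ |

## IV. Hamiltonian at $O(\epsilon^3)$

At three loops $G$ has four vertices, six lines and no cut vertex. Its underlying simple graph is a square, a square with a diagonal, or the tetrahedron $T$.

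- The square can have one tripled side ($A$), two adjacent doubled sides ($B$), or two opposite doubled sides ($C$).
- The square with a diagonal can have the diagonal doubled ($D$) or a side doubled ($E$).

We label the choice of root by its valence $k$. Graph $E$ has two inequivalent trivalent vertices, and a prime marks the one on the double line. The graph $A_4$ vanishes because $\lambda_{abcd}t_bt_ct_d=0$. This leaves twelve graphs, whose kernels are derived in Appendix A.

**Table I.** Three-loop kernels. We write $w_*=[w_1,w_2]_x$, $m'=[z_3,z_4]_{v'}$ and $g_i=[o,z_i]_{x_i}$. The denominator of $c_G$ is the number of automorphisms.

| $G$ | $c_G$ | weight | geometry | arguments |
|---|---|---|---|---|
| $A_2$ | $\frac{3(N+2)}6$ | $-\frac{13}4-\ln s_1$ | $z_1\to z_2$ | $w_1,w_1$ |
| $B_2$ | $\frac{N^2+6N+16}8$ | $(4\mathcal D_0+2\mathcal D_1)(s_2)$ | $z_1\to z_2$ | $w_1,w_2$ |
| $D_2$ | $\frac{N+6}4$ | $(3\delta-\mathcal D_1)(s_2)$ | $z_1\to z_2$ | $w_*,w_*$ |
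| $E_2$ | $\frac{4(N+4)}2$ | $\delta(x)(7\delta+4\mathcal D_0+\mathcal D_1)(s_2)+2\mathcal D_0(x)\mathcal D_0(s_2)$ | $z_1\to z_2$ | $w_*,w_2$ |
| $B_3$ | $\frac44$ | $\Omega(s_1,s_2)$ | $m\to z_3$ | $w_2,w_3,w_3$ |
| $C_3$ | $\frac{2(N+6)}4$ | $\Omega(s_1,s_3)$ | $m\to z_3$ | $w_1,w_2,w_3$ |
| $E_3$ | $\frac{N+6}2$ | $\Xi$ | $o=\sum_1^3y_iz_i$ | $[o,z_2]_x,g_3,g_3$ |
| $E_3'$ | $\frac42$ | $q(s_1,v)-2p(s_1,v)\ln s_2+(\frac12\ln^2s_2-\zeta_2)\delta(s_1)$ | $m\to z_3$ | $w_*,w_*,w_2$ |
| $T_3$ | $\frac{N+14}6$ | $2/(y_1x_2x_3+y_2x_3x_1+y_3x_1x_2)$ | $o=\sum_1^3y_iz_i$ | $g_1,g_2,g_3$ |
| $B_4$ | $\frac48$ | $\Omega(s_1,s_4)$ | $m\to m'$ | $w_1,w_2,w_2,w_3$ |
| $D_4$ | $\frac24$ | $\Theta$ | $o=\sum_1^4y_iz_i$ | $g_3,g_3,g_4,g_4$ |
| $E_4$ | $\frac42$ | $\Xi$ | $o=y_1z_4+y_2m+y_3z_3$ | $[m,o]_x,o,g_3,g_3$ |

With $l_j=\ln y_j$, the remaining weights are
$$\begin{aligned}
\Omega(s,s')={}&2p(s,v)p(s',v')-q(s,v)\delta(s')-\delta(s)q(s',v'),\\[2pt]
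\Xi={}&q(x,v)\delta(y_3)+p(x,v)\big[2\mathcal D_0(y_3)-(l_1+2l_2)\delta(y_3)\big]\\
&+\delta(x)\big[\mathcal D_1(y_3)+(l_1-l_2)\mathcal D_0(y_3)+(\tfrac12l_2^2-l_1l_2-l_1^2)\delta(y_3)\big],\\[2pt]
\Theta={}&2\mathcal D_0(y_3)\mathcal D_0(y_4)+(l_1+l_2)^2\delta(y_3)\delta(y_4)\\
&-\big\{\big[(l_1+l_2)\mathcal D_0(y_3)+\mathcal D_1(y_3)\big]\delta(y_4)+(3\leftrightarrow4)\big\}.
\end{aligned} \tag{4.1}$$

For each $Q$ and $J$, Eq. (3.2) is now an explicit finite matrix. Its eigenvalues at $u_*$ are the anomalous dimensions through $O(\epsilon^3)$.

## V. Results for Spectrum

### A. $J=0$ and $Q=2$

We start with two known cases. On $f=1$, the kernels reduce to the simple poles of the usual four-point graphs [12]. The coefficient of $u^3$ in $\gamma_{\Phi^Q}$ is
$$\tfrac{-2N^2+47N+230}{8}\,Q^{\underline2}+\big[N+12+2(N+14)\zeta_3\big]Q^{\underline3}+8Q^{\underline4},$$
where $Q^{\underline k}$ is the falling factorial.

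On $f=(z_1-z_2)^J$ with even $J>0$, kernels with a repeated argument vanish. With $\kappa_J=1/[J(J+1)]$ and $S_1(J)=\sum_{k\le J}1/k$, the others give
$$\gamma_{2,J}=-(N+6)\kappa_Ju^2+\Big[N^2+22N+80-\tfrac{(N+6)(N+8)}2(2J+1)\kappa_J-8(N+4)S_1(J)\Big]\kappa_Ju^3. \tag{5.1}$$
For $N=2$ the $\epsilon^3$ coefficient is $\frac1{125}[(4J^2-6J-5)\kappa_J^2-6S_1(J)\kappa_J]$. This agrees with the result quoted in [2].

### B. $J=2,3$ for all $Q$

Let $\pi_n=\sum z_i^n$. The unique primaries are $Q\pi_2-\pi_1^2$ for $Q\ge2$, and $Q^2\pi_3-3Q\pi_2\pi_1+2\pi_1^3$ for $Q\ge3$. Evaluating $Hf=\gamma f$ at $z=(1,0,\dots,0)$ gives
$$\gamma_{Q,J}=\sum_Gu^Lc_G\Big[(Q-1)^{\underline k}M_0+(Q-2)^{\underline{k-2}}X_J\Big], \tag{5.2}$$
$$X_2=QM_2-M_{11},\qquad X_3=\frac{Q^2M_3-3QM_{21}+2M_{111}}{Q-2}.$$
The moments $M$ are listed in Appendix B. For $N=2$ we obtain
$$\begin{aligned}
\gamma_{Q,2}={}&\frac{(Q-2)(3Q+1)}{30}\epsilon-\frac{54Q^3-289Q^2+241Q+278}{2700}\epsilon^2\\
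&+\Big[\frac{19440Q^4-178150Q^3+461049Q^2-155145Q-449446}{2430000}\\
&\qquad+\frac{4(Q-2)(15Q^2-53Q-26)}{1875}\zeta_3\Big]\epsilon^3,
\end{aligned} \tag{5.3}$$
$$\begin{aligned}
\gamma_{Q,3}={}&\frac{Q^2-2Q-2}{10}\epsilon-\frac{48Q^3-281Q^2+170Q+792}{2400}\epsilon^2\\
&+\Big[\frac{11520Q^4-113015Q^3+287937Q^2+128786Q-919704}{1440000}\\
&\qquad+\frac{40Q^3-243Q^2+206Q+456}{1250}\zeta_3\Big]\epsilon^3 .
\end{aligned} \tag{5.4}$$
Through two loops, (5.2) reproduces the $J=2,3$ entries of Tables 1 and 2 of [3]. The cases $Q=3,4$ of (5.3) are also covered by [7]; we have not compared with their data files.

The large-charge limit tests the four-body kernels independently. At $u\to0$ with $uQ$ fixed, $J+\gamma_{Q,J}-\gamma_{Q,0}$ must approach the phonon frequency $\omega$, where [8]
$$\omega^2=J(J+2)+3\mu^2-1-\sqrt{4J(J+2)\mu^2+(3\mu^2-1)^2},\qquad \mu^3-\mu=4uQ .$$
The coefficient of $(uQ)^3$ in $\omega$ is $-\frac{3721}{243}$ for $J=2$ and $-\frac{5899}{288}$ for $J=3$. Equation (5.2) predicts $\sum_{k=4}c_G(M_J-4M_0)$, which equals $\frac{4055}{243}-32$ and $\frac{3317}{288}-32$. Both agree.

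### C. Generic states at large spin

The kernel $\mathcal N$ of the one-loop Hamiltonian consists of the polynomials that vanish when two arguments coincide. At fixed $Q$, the fraction of primaries in $\mathcal N$ tends to one as $J\to\infty$ [13].

We now show that, for every $Q$ and $J$, the eigenvalues that vanish at $O(\epsilon)$ are given through $O(\epsilon^3)$ by
$$\boxed{H_{\rm EFT}=\sum_{i<j}\gamma_{2,J_{ij}}+\frac{2(N+14)}{(N+8)^3}\,\epsilon^3\sum_{i<j<k}\mathcal T_{ijk},\qquad \mathcal T=\tfrac12h_{T_3}.} \tag{5.5}$$
Here $J_{ij}$ is the pair spin for generalized free fields of dimension $\Delta_\Phi$, whose collinear generators include $z^2\partial+\Delta_\Phi z$.

For a pair $\alpha$, define
$$P_\alpha f=\int dv\,f(m,m),\qquad \Lambda_\alpha f=\int dv\,\ell\,f(m,m).$$
Let $\kappa_\alpha$ equal $\kappa_{J_\alpha}$ on positive pair spin and zero on spin zero, both at $\Delta_\Phi=1$. A symbol without a subscript denotes the sum over pairs.

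Take the monomials to be orthonormal, so that each $P_\alpha$ is an orthogonal projector. Let $\Pi$ project onto $\mathcal N=\ker P$. Then
$$\Pi P_\alpha=\Lambda_\alpha\Pi=\Lambda_\alpha\kappa_\alpha=0,\qquad \Lambda_\alpha P_\alpha=\Lambda_\alpha . \tag{5.6}$$
For $H=2uP+u^2H^{(2)}+u^3H^{(3)}$, degenerate perturbation theory gives the effective operator
$$u^2\,\Pi H^{(2)}\Pi+u^3\,\Pi\big[H^{(3)}-H^{(2)}(2P)^{-1}H^{(2)}\big]\Pi , \tag{5.7}$$
with the inverse taken on $\mathcal N^\perp$. It suffices to show that $H$ and $H_{\rm EFT}$ give the same operator (5.7).

*Two-body terms.* On functions vanishing at $z_1=z_2$, the kernel $s_2^{\Delta-2}f(w_1,w_2)$ commutes with the generators of dimension $\Delta$ [5, Eq. (87)]. The $\mathcal D_1$ terms of $B_2$ and $E_2$ have total coefficient $\frac12(N+6)(N+8)u^3$ per pair. They combine with the two-loop term into
$$-(N+6)u^2s_2^{-1-(N+8)u/2}=-(N+6)u^2s_2^{\Delta_\Phi-2}+O(u^4).$$
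The other $u^3$ terms are built from $\mathcal D_0(s_2)$ and the symmetrized $\mathcal D_0(x)$ kernel. The latter is the standard invariant operator with eigenvalue $-S_1(J)$. On these functions the two-body term is therefore invariant to this order, and so it equals $\gamma_{2,J_\alpha}$.

On the image of $P_\alpha$ we use
$$\int_0^v dx\int_0^{\bar v}dx'\,(x+x')^{\eta-2}=\frac1\eta+1-\ell+O(\eta).$$
The complete two-body part of $H^{(2)}$ is then $-(N+6)(\kappa+3P-\Lambda)$.

*The two-loop three-body term.* This term annihilates $\mathcal N$. Its $\mathcal D_0(s_1)$ part lies in the image of $P_{12}$, and its $\ell\,\delta(s_1)$ part is $-2\Lambda_{12}P_{23}$. By (5.6), summing over triples and projecting on the left gives $-2\Pi(\Lambda P-\Lambda)$. Thus
$$H^{(2)}\Pi=-(N+6)\kappa\Pi,\qquad \Pi H^{(2)}=\Pi\big[-(N+6)\kappa+(N+8)\Lambda-2\Lambda P\big]. \tag{5.8}$$

*The three-loop many-body terms.* All except $C_3$ and $T_3$ have a repeated argument and annihilate $\mathcal N$. Between two projectors, only the part $2\ell\,\delta(s_1)\mathcal D_0(s_3)$ of $C_3$ survives. It gives $(N+6)\Pi\Lambda\kappa\Pi$. The term $-2\Lambda P$ of (5.8) contributes exactly the opposite amount to (5.7), so the two cancel.

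*Comparison.* The spin-zero projector at dimension $\Delta_\Phi$ averages with weight $(v\bar v)^{\Delta_\Phi-1}$. It equals $P_\alpha+\frac12(N+8)u(\Lambda_\alpha-2P_\alpha)+O(u^2)$. The $u^2$ term of $H_{\rm EFT}$ is therefore $-(N+6)\kappa+(N+8)\Lambda$, plus a multiple of $P$ that drops out of (5.7). This matches the rest of (5.8), and (5.5) follows.

A natural bulk candidate for $\mathcal T$ is a cubic vertex for the neutral field $s$ of [2]. We have not evaluated that Witten diagram, and our results do not depend on this interpretation.

## VI. Twist-to-Charge Ratio $r(3)$

Ref. [2] finds that the lowest two-loop twist at $Q=3$ occurs at both $J=6$ and $J=8$. Among the one-loop zero modes that Kehrein examined, this was the only degeneracy to survive at two loops [3].

At each of these spins $\mathcal N$ contains one primary $\psi_0$. Equations (5.1) and (5.5) give
$$\begin{aligned}
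\gamma=-(N+6)Ku^2+\Big[&(N^2+22N+80)K+\tfrac{(N+6)(N+8)}2K'-8(N+4)K_S\\
&-\tfrac{(N+6)^2}2K_2+2(N+14)\langle\mathcal T\rangle\Big]u^3 .
\end{aligned} \tag{6.1}$$
The coefficients are normalized expectation values in $\psi_0$:
$$K=\langle\kappa\rangle,\qquad K_S=\Big\langle\sum_\alpha\kappa_\alpha S_1(J_\alpha)\Big\rangle,\qquad K_2=\langle\kappa P^{-1}\kappa\rangle,$$
$$K'=\frac{d}{d\Delta}\Big\langle\sum_\alpha\kappa_{J_\alpha+\Delta-1}\Big\rangle_\Delta\,\Big|_{\Delta=1}.$$
In the last expression, both the pair spin and the norm are taken at single-particle dimension $\Delta$. Appendix C gives:

| $J$ | $K$ | $K'$ | $K_S$ | $K_2$ | $\langle\mathcal T\rangle$ |
|---|---|---|---|---|---|
| 6 | $\frac5{18}$ | $-\frac{463}{2835}$ | $\frac{203}{432}$ | $\frac{143}{51030}$ | $\frac6{49}\zeta_3-\frac{29507}{317520}$ |
| 8 | $\frac5{18}$ | $-\frac{496}{2835}$ | $\frac{65}{144}$ | $\frac{221}{62370}$ | $\frac2{27}\zeta_3-\frac{63577}{1224720}$ |

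For $N=2$,
$$\gamma=-\frac{\epsilon^2}{45}+\frac{\epsilon^3}{125}\times\begin{cases}\frac{24}{49}\zeta_3-\frac{4154837}{1428840}\approx-2.3191,&J=6,\\[4pt]\frac8{27}\zeta_3-\frac{18145471}{6735960}\approx-2.3377,&J=8.\end{cases} \tag{6.2}$$
At small $\epsilon$ the spin-8 state has the lower twist. The three-body force decides the ordering: without $\mathcal T$, the two numbers would be $-2.5361$ and $-2.4862$.

Taking the two-loop minimization over $J$ from [2], the minimal twist-to-charge ratio is
$$r(3)=\Delta_\Phi-\frac{\epsilon^2}{135}-0.006234\,\epsilon^3+O(\epsilon^4),\qquad J_{\min}=8 .$$

## Appendix A: Three-Loop Kernels

**Infrared regions.** Two lines in series, placed in parallel with something else, carry the weight $\chi=y^{-1-\eta}$. This is infrared divergent, so we also cut off the resistance of such a pair at $R_0\gg1$.

In analytic continuation, $\int_{R_0}^\infty dR\,R^{\eta-1}=-R_0^\eta/\eta$. Up to inverse powers of $R_0$, the cutoff therefore adds $R_0^\eta/\eta$ times the network with that pair removed. The vertex between the two lines stays uniformly distributed between their ends. The poles of $R'I_G$ are independent of $R_0$, so we replace $R_0^\eta$ by 1.

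**Subtracted measures.** In $A_2$ we first evaluate the self-energy in momentum space. It produces a line of index $1+2\eta$ with coefficient
$$\frac{\Gamma(2\eta-1)\Gamma(1-\eta)^3}{\Gamma(3-3\eta)\Gamma(1+2\eta)}=-\frac{1+\frac{13}2\eta}{4\eta}+O(\eta).$$

The divergent subgraphs of $B$ and $C$ are the double lines and their union. Those of $D$ and $E$ are the double line and each triangle containing it. A contracted graph made only of single loops, each cut off on its total resistance, is an exact power of $1/\eta$. Its product with a counterterm has no simple pole, and we omit such terms.

Let $\mathrm B$ be the beta function and $\mathrm B_0=\mathrm B(1-\eta,1-\eta)$. Set $\chi_j=y_j^{-1-\eta}$ and $\delta_j=\delta(y_j)$. The rules of Sec. III give the following measures for $R'I_G$:
$$\begin{aligned}
A_2:&\quad-\frac{1+\frac{13}2\eta}{12\eta^2}\,s_1^{2\eta},\\
B_3,B_4,C_3:&\quad\frac{b(s,v)b(s',v')}{3\eta}-\frac{b(s,v)\delta(s')+\delta(s)b(s',v')}{2\eta^2},\\
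B_2:&\quad\frac{\mathrm B_0^2\,\mathrm B(\eta,\eta)}{3\eta}s_2^{2\eta-1}-\frac{\mathrm B_0}{\eta^2}s_2^{\eta-1},\\
D_2:&\quad\frac{\mathrm B_0\,\mathrm B(2-2\eta,-\eta)}{3\eta}s_2^{2\eta-1}+\frac{\mathrm B_0}{2\eta^2}s_2^{\eta-1},\\
D_4:&\quad(y_1y_2)^{-\eta}\Big[\frac{\chi_3\chi_4}{3\eta}+\frac{\chi_3\delta_4+\delta_3\chi_4}{2\eta^2}+\frac{\delta_3\delta_4}{\eta^3}\Big],\\
E_2:&\quad\frac{\mathrm B_0\,\mathrm B(1-\eta,1-2\eta)}{3\eta}x^{\eta-1}s_2^{2\eta-1}-\frac{\mathrm B_0}{2\eta^2}\delta(x)s_2^{\eta-1},\\
E_3':&\quad\mathrm B(1-\eta,-\eta)\,s_2^\eta\Big[\frac{b(s_1,v)}{3\eta}-\frac{\delta(s_1)}{2\eta^2}\Big]+\frac{b(s_1,v)}{2\eta^2},\\
E_3,E_4:&\quad b(x,v)\,y_1^{-\eta}y_2^{-2\eta}\Big[\frac{\chi_3}{3\eta}+\frac{\delta_3}{2\eta^2}\Big]-\delta(x)(y_1y_2)^{-\eta}\Big[\frac{\chi_3}{2\eta^2}+\frac{\delta_3}{\eta^3}\Big].
\end{aligned} \tag{A1}$$
In each line the first term is the graph itself. Later terms with a minus sign contain an ultraviolet counterterm, and those with a plus sign come from the infrared cutoff.

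Expand using (3.3) and $s^{a-1}=\delta(s)/a+\mathcal D_0+a\mathcal D_1+\dots$. Six times the residue is the weight in Table I. In $E_2$ the terms $\mathcal D_k(x)\delta(s_2)$ drop out, because the arguments do not depend on $x$ at $s_2=0$.

**The tetrahedron.** This graph has no subdivergence, so $h_{T_3}$ is twice its projective integral in $d=4$. Let $\Sigma(\rho)=\rho_1\rho_2+\rho_2\rho_3+\rho_3\rho_1$. A triangle with resistances $\Sigma(\rho)/\rho_i$ is equivalent to a star with resistances $\rho_i$.

If $r_i$ are the resistances of the lines to the root, this substitution turns the measure into
$$\frac{d^3\rho\,d^3r}{\Sigma(\rho)\,\Sigma(\rho+r)^2}.$$
Setting $x_i=\rho_i/(\rho_i+r_i)$ and $y_i\propto1/(\rho_i+r_i)$ gives the entry in Table I, with $o$ the potential at the center of the star.

**Flavor factors.** The matrix $F_{ab}=\lambda_{abt\bar t}$ has eigenvalue 2 on $t$ and $\bar t$, and eigenvalue 1 on the other $N-2$ directions. The numerators of $c_G$ follow from this together with
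$$\lambda_{abtt}=2t_at_b,\qquad \lambda_{acde}\lambda_{bcde}=3(N+2)\delta_{ab},$$
$$F_{ab}\lambda_{abcd}F_{cd}=N^2+6N+16,\qquad \lambda_{tacd}\lambda_{\bar tbcd}F_{ab}=4(N+4).$$

## Appendix B: Moments

Let $M_0=h_G1$. For a product of power sums in $k$ variables, let $M_{n_1n_2\dots}$ be the value of $h_G(\pi_{n_1}\pi_{n_2}\cdots)$ summed over the $k$ unit vectors $z$.

Except for $T_3$, each moment is the residue of a sum of Dirichlet integrals obtained from (A1). For example, in $D_4$ the integrals of $1,o,o^2,o^3$ are $2,\frac14,\frac2{27},\frac1{32}$ for a source at $z_1$. For a source at $z_3$ they are $2,\frac34,\frac5{36},\frac7{144}$. Hence
$$M_2=2\Big[\tfrac43\cdot\tfrac2{27}+\tfrac23\big(2+\tfrac34+\tfrac5{36}\big)+\tfrac23\cdot\tfrac5{36}\Big]=\tfrac{343}{81}.$$
The row for $T_3$ follows from the kernel (C1), using $\nu_0=6\zeta_3$ and $\nu_2=\frac12$.

| $G$ | $M_0$ | $M_2$ | $M_{11}$ | $M_3$ | $M_{21}$ | $M_{111}$ |
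|---|---|---|---|---|---|---|
| one loop | $2$ | $8/3$ | $16/3$ | $2$ | $4$ | $8$ |
| two loops, $k=2$ | $-2$ | $-22/9$ | $-38/9$ | $-5/3$ | $-8/3$ | $-14/3$ |
| two loops, $k=3$ | $-2$ | $-89/27$ | $-253/27$ | $-55/24$ | $-73/12$ | $-103/6$ |
| $A_2$ | $-9/4$ | $-26/9$ | $-52/9$ | $-25/12$ | $-25/6$ | $-25/3$ |
| $B_2$ | $-2$ | $-67/27$ | $-155/27$ | $-31/18$ | $-38/9$ | $-83/9$ |
| $D_2$ | $2$ | $61/27$ | $122/27$ | $25/18$ | $25/9$ | $50/9$ |
| $E_2$ | $4$ | $263/54$ | $523/54$ | $119/36$ | $59/9$ | $235/18$ |
| $B_3$ | $-2$ | $-271/81$ | $-575/81$ | $-667/288$ | $-1915/432$ | $-665/72$ |
| $C_3$ | $-2$ | $-343/81$ | $-773/81$ | $-1877/576$ | $-6461/864$ | $-2707/144$ |
| $E_3$ | $4$ | $1181/162$ | $1286/81$ | $3047/576$ | $1039/96$ | $3557/144$ |
| $E_3'$ | $4$ | $3179/486$ | $4742/243$ | $7453/1728$ | $16579/1296$ | $10985/288$ |
| $T_3$ | $12\zeta_3$ | $20\zeta_3+\frac13$ | $52\zeta_3-\frac13$ | $\frac{27}2\zeta_3+\frac38$ | $33\zeta_3+\frac14$ | $90\zeta_3-\frac32$ |
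| $B_4$ | $-2$ | $-449/81$ | $-1117/81$ | $-289/72$ | $-1097/108$ | $-173/6$ |
| $D_4$ | $2$ | $343/81$ | $998/81$ | $439/144$ | $553/72$ | $781/36$ |
| $E_4$ | $4$ | $2107/243$ | $6398/243$ | $6$ | $42743/2592$ | $45619/864$ |

## Appendix C: More about $Q=3$

**Pair terms.** Put $z_{1,2}-z_3=X\pm Y$ and $\sigma=X^2+3Y^2$. For $J=6,8$,
$$\psi_0=Y^2(X^2-Y^2)^2\sigma^{(J-6)/2}.$$
The state of pair spin $j$ is $e_j=Y^j\langle(X+\theta Y)^n\rangle_\theta$, with $n=J-j$. The average is over $[-1,1]$ with weight $(1-\theta^2)^{\Delta+j-1}$. In the invariant norm $\|z^n\|^2=n!/(\Delta)_n$,
$$\|e_j\|^2=\frac{j!\,n!\,(2\Delta+j-1)_j\,(3\Delta+2j+n-1)_n}{4^j\,(\Delta)_j^2\,(\Delta)_n\,(2\Delta+2j)_n}.$$

Write $\psi_0=\sum a_je_j$ and $D=2\Delta$. Matching powers of $Y$ gives $a_2=1$ and
$$\begin{aligned}
J=6:&\quad a_4=-\tfrac{2(D+8)}{D+5},\quad a_6=\tfrac{(D+8)(D+10)}{(D+7)(D+9)},\\
J=8:&\quad a_4=\tfrac{D-10}{D+5},\quad a_6=-\tfrac{(D+12)(5D+26)}{(D+7)(D+9)},\quad a_8=\tfrac{(D+12)(D+14)(3D+26)}{(D+9)(D+11)(D+13)}.
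\end{aligned}$$
Averaging over $j$ with weights $a_j^2\|e_j\|^2$, and multiplying by three for the three pairs, gives $K$, $K_S$ and $K'$.

At $\Delta=1$ the other symmetric primary is $\psi_1=\sum_{\rm cyclic}e_0$, which satisfies $P\psi_1=\frac{J+3}{J+1}\psi_1$. Evaluating $\kappa\psi_0=K\psi_0+r\psi_1$ at $z=(1,0,0)$ gives $r=\frac1{216}$ for $J=6$ and $r=\frac1{330}$ for $J=8$. Then $K_2=3r^2\|e_0\|^2/\|\psi_0\|^2$.

**The triangle with one source.** At $z=(1,0,0)$, the tetrahedron is a line in series with a Wheatstone bridge. Both have index 1 in $d=4$. The three potentials are therefore $w(1,\alpha,\beta)$, with $w$ uniform on $[0,1]$.

Pass a unit current through the bridge and take $\alpha>\beta$. Let $x$ be the current from $\alpha$ to $0$, and $x'$ the current from $1$ to $\beta$. In these variables the density of $(\alpha,\beta)$ is
$$\int_{x+x'<1}\frac{dx\,dx'}{\alpha\bar\beta\,\bar x\bar x'-\beta\bar\alpha\,xx'}=\frac{\zeta_2-\mathrm{Li}_2(\tau)}{\alpha-\beta},\qquad \tau=\frac{\beta\bar\alpha}{\alpha\bar\beta}. \tag{C1}$$
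This has the form of an invariant two-body kernel [5]. Its eigenvalue at spin zero is $\nu_0=6\zeta_3$. For even $j>0$, with $\mathsf Q_j$ the Legendre function,
$$\nu_j=2\int_1^\infty dx\,\mathsf Q_j(x)\Big[\zeta_2-\mathrm{Li}_2\big(\tfrac{x-1}{x+1}\big)\Big]=\frac4{j(j+1)}\sum_{k=1}^j\frac{(-1)^{k+1}}{k^2}.$$
The second equality uses Legendre's equation and $\int_1^\infty\frac{\mathsf Q_j\,dx}{x+1}=\sum_{k\ge1}\frac{(-1)^{k+1}}{(k+j)^2}$.

For a symmetric primary $\psi=\sum a_je_j$ of even spin $J$, it follows that
$$(\mathcal T\psi)(1,0,0)=\frac1{J+1}\sum_j\nu_ja_j\,e_j\big|_{X=Y=1/2}. \tag{C2}$$

**The triangle in the state $\psi_0$.** Up to normalization, $\mathcal T$ is the coefficient of the logarithmic divergence of $\prod_i\Box_i^{-1}(x_{12}^2x_{23}^2x_{31}^2)^{-1}$ acting on functions of $\bar n\cdot x_i$. This operator is a transfer matrix of the three-site $SO(1,5)$ spin chain with dimension-one scalars [14, Sec. 2]. It therefore commutes with the cubic charge of that chain, which is the commutator of two pair Casimirs.

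On our functions, with $\xi=X+i\sqrt3Y$, this charge is proportional to
$$I_3=(\xi^3-\bar\xi^3)(\partial^3+\bar\partial^3)+\tfrac92\big[(\xi\partial)^2-(\bar\xi\bar\partial)^2\big].$$
On the two symmetric primaries, $I_3^2$ has distinct eigenvalues, with eigenvectors $\sigma^{J/2}+x_\pm\psi_0$. These are then eigenvectors of $\mathcal T$, and (C2) gives their eigenvalues.

Write $\psi_1\propto\sigma^{J/2}+x_1\psi_0$. Subtracting the $\psi_1$ diagonal entry from the trace of $\mathcal T$ gives
$$\langle\mathcal T\rangle=\big(\mathcal T[\sigma^{J/2}+(x_++x_--x_1)\psi_0]\big)(1,0,0).$$
The required values are:

| $J$ | $x_+$ | $x_-$ | $x_1$ | $(\mathcal T\sigma^{J/2})(1,0,0)$ | $(\mathcal T\psi_0)(1,0,0)$ |
|---|---|---|---|---|---|
| 6 | $\frac{12}5$ | $-94$ | $\frac43$ | $\frac6{49}\zeta_3+\frac{2749}{132300}$ | $\frac{37}{30240}$ |
| 8 | $\frac{48}7$ | $-\frac{213}2$ | $4$ | $\frac2{27}\zeta_3+\frac{357167}{34292160}$ | $\frac{491}{816480}$ |

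These give the values of $\langle\mathcal T\rangle$ in Sec. VI.
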